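\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Stable high-order integration of Newton's equations from forces alone: an obstruction for deterministic methods and its removal by randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether Newton's equations with an $m$-strongly convex, $L$-smooth potential can be integrated with high order and with numerical solutions that stay bounded for all times, when the force, but not the potential, is evaluated. For each $p$ we construct an explicit randomized method of order $p$ for which a power of the energy is a supermartingale. With step size $h$, it nearly conserves the energy over times $o(h^{-3})$, and it does not even require convexity. In contrast, consider any deterministic one-step method of order two, linear or not, that samples the force at a bounded number of points and commutes with rotations and dilations. We show that, for each small $h$, it has an exponentially growing solution for some smooth strongly convex potential. For general linear methods we locate the boundary of stability exactly, in terms of a Peano kernel. In particular, Newmark's method is stable for all such potentials and all step sizes if and only if $2\beta\ge\gamma\ge\sqrt\kappa/(1+\sqrt\kappa)$, where $\kappa=L/m$.
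\end{abstract}

\section{Introduction}
The subject of this paper is the long-time stability of numerical integrators for Newton's equations
\begin{equation}\label{eq:newton}
\ddot x=-\nabla f(x),\qquad x\in\R^d .
\end{equation}

The most familiar integrator is the St\"ormer--Verlet rule
\[
x_{k+1}-2x_k+x_{k-1}=-h^2\nabla f(x_k).
\]
The energy $E(x,v)=\frac12|v|^2+f(x)$, $v=\dot x$, is constant along solutions of \eqref{eq:newton}. These are therefore bounded when $f$ lies in the class $\F_{m,L}$ of $m$-strongly convex functions with $L$-Lipschitz gradient. If $f$ is in addition quadratic, the Verlet solutions are bounded too, provided that $h^2L<4$. One would like to have a guarantee of the same kind on the whole of $\F_{m,L}$, for this or for some other accurate method.

For linear forces stability is well understood \cite{Dah78}, and the standard methods of structural dynamics \cite{New59,HHT77,CH93} were designed on that basis. The nonlinear case has been debated for fifty years. Belytschko and Schoeberle \cite{BS75} proved that the trapezoidal rule is stable in terms of a discrete energy in which the work of the force is accumulated by quadrature. Hughes \cite{Hug76} showed that the true energy may nevertheless grow. Instabilities in computations with large deformations \cite{KC99} have prompted new schemes such as \cite{Bat07}, and particular families have been analysed in \cite{EBB02,LM16}. Tao and Owhadi \cite{TO16} remark how few methods are known to be unconditionally stable for nonlinear systems.

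The methods with a stability proof for all convex potentials are either of first order, like the implicit Euler rule, or use values of $f$ (equivalently, exact line integrals of the force). Projection and discrete gradient methods \cite{Gon96,HLW06} are of the second kind. Backward error analysis \cite[Chapter IX]{HLW06} gives near conservation of energy for symplectic methods, but only over finite intervals and for step sizes that depend on the higher derivatives of $f$. As far as we know, it has remained open whether a method that only evaluates forces can be of order two or more and stable on $\F_{m,L}$, even for small step sizes.

Our results are the following.
\begin{enumerate}
\item If randomization is allowed, such methods exist for every order (Theorem~\ref{th:random}). They are explicit, and the probability that the energy \emph{ever} exceeds $M$ times its initial value is at most $M^{-q}$, where $q$ may be of the order of $1/(h^2L)$.
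\item Among deterministic one-step methods that commute with rotations and dilations, they do not exist (Theorem~\ref{th:barrier}). No linearity is assumed and the force may be sampled anywhere. Limiters and the use of Jacobians, as in Rosenbrock and exponential methods, are therefore of no help.
\item For general linear methods, including multistep methods, stability for small $h$ is decided by the sign of one explicit integral $\Gamma$. When $\Gamma>0$ we construct a Lyapunov function and when $\Gamma<0$ an unbounded solution (Theorems~\ref{th:lyap} and~\ref{th:spiral}). This gives the least numerical dissipation compatible with stability and the exact stability region of Newmark's family.
\end{enumerate}

Our unbounded solutions turn through a fixed angle at each step. Solutions of this type were used by Goujaud, Taylor and Dieuleveut \cite{GTD23} to rule out acceleration of the heavy ball method, and appear in the recent study \cite{PT26} of linear discretizations of the damped equation. The underlying fact, that a small rotation is cyclically monotone along cycles with few vertices, goes back to Asplund \cite{Asp70}.

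Section~\ref{sec:prelim} collects notation and tools. Items 1, 2 and 3 are treated in Sections~\ref{sec:random}, \ref{sec:barrier} and~\ref{sec:glm} respectively, and Section~\ref{sec:newmark} applies the criterion to well-known methods.

\section{Preliminaries}\label{sec:prelim}
\subsection{Potentials and stability}
Throughout, $0<m<L$ and $\kappa=L/m$. A function is $L$-smooth if its gradient is $L$-Lipschitz. If such a function is bounded below, we normalize it by $\inf f=0$. Then
\begin{equation}\label{eq:smooth}
|f(y)-f(x)-\langle\nabla f(x),y-x\rangle|\le\frac L2|y-x|^2,\qquad |\nabla f(x)|^2\le 2Lf(x).
\end{equation}
We say that a method is \emph{stable on $\F_{m,L}$} if there is $h_0>0$, depending only on the method, $m$ and $L$, such that for $h\le h_0$, every $d$ and every $f\in\F_{m,L}$, each numerical solution is bounded. For randomized methods, boundedness is required with probability one. A superscript $+$ denotes the value of a quantity after one step.

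\subsection{Two lemmas}
A \emph{closed polygon} in a set $\Y$ is a finite list $y_1,\dots,y_n,y_{n+1}=y_1$ of points of $\Y$. The first lemma is a known form of convex interpolation, cf.\ \cite{THG17}.

\begin{lemma}\label{lem:interp}
Let $0<m'<L'$. For each $y\in\Y\subset\R^d$ let $g_y\in\R^d$ be given, and set $a_y=L'y-g_y$, $b_y=g_y-m'y$. Assume that $\sum_j\langle b_{y_j},a_{y_{j+1}}-a_{y_j}\rangle\le0$ for every closed polygon in $\Y$. Then there is $f\in\F_{m',L'}$ with $\nabla f(y)=g_y$ on $\Y$.
\end{lemma}
\begin{proof}
The pairs $(a_y,b_y)$ are cyclically monotone. By Rockafellar's theorem \cite[Theorem 24.8]{Roc70} there is a closed proper convex $\phi$ with $b_y\in\partial\phi(a_y)$ for all $y$. Its Moreau envelope $\phi_1(z)=\min_a\{\phi(a)+\frac12|z-a|^2\}$ is convex and $1$-smooth, and $\nabla\phi_1(a_y+b_y)=b_y$. With $\ell=L'-m'$, take $f(y)=\frac12m'|y|^2+\ell^{-1}\phi_1(\ell y)$.
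\end{proof}

The second is Brouwer's fixed point theorem applied to $-T^{-1}\mathcal R$.

\begin{lemma}\label{lem:brouwer}
Let $T$ be an invertible matrix and let $\mathcal R$ be continuous on the closed unit ball, with $\epsilon=\|T^{-1}\|\sup|\mathcal R|\le1$. Then $Tz+\mathcal R(z)=0$ has a solution with $|z|\le\epsilon$.
\end{lemma}

\section{A Lyapunov function for a randomized integrator}\label{sec:random}
In this section $f$ is $L$-smooth with $\inf f=0$, and need not be convex. We fix an explicit Runge--Kutta method of order $p\ge2$, a set of $p$ distinct nodes in $[0,1]$, and a number $q\ge2$. The constants $c$, $C$ and those in the $O$ symbols depend only on the Runge--Kutta method and the nodes.

\subsection{The construction}
We use the non-dimensional step size $\delta=h\sqrt L$ and the computable quantity
\[
S(x,v)=|v|^2+\frac1L|\nabla f(x)|^2 .
\]
By \eqref{eq:smooth}, $S\le2E$. We assume that $q\delta^2\le c$, with $c$ small. If $S(x,v)=0$, the state is an equilibrium and we leave it unchanged. Otherwise we write $g=\nabla f(x)$ and do the following.

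\emph{First step.} Apply the Runge--Kutta method to $\dot x=v$, $\dot v=-\nabla f(x)$. Call the result $(\hat x,\hat v)$, and denote by $\hat E$, $\hat S$ the values of $E$, $S$ there. Note that $|v|\le\sqrt S$ and $h|g|\le\delta\sqrt S$. By induction over the stages, all stage positions lie within $Ch\sqrt S$ of $x$. Hence
\begin{equation}\label{eq:rk}
\hat x-x=hv+O(\delta h\sqrt S),\qquad \hat v=v-hg+O(\delta^2\sqrt S),\qquad \hat S=(1+O(\delta))S .
\end{equation}

\emph{Second step.} Estimate the energy error. Let $\varphi(t)=f(x+t(\hat x-x))$. Each value of $\varphi'$ costs one force evaluation. Let $\pi$ be the polynomial of degree less than $p$ that interpolates $\varphi'$ at the nodes. Draw $\tau$ uniformly from $[0,1]$, independently of the past, and set
\[
e_0=\frac12|\hat v|^2-\frac12|v|^2+\int_0^1\pi(t)\,dt,\qquad r=\varphi'(\tau)-\pi(\tau).
\]
With $\EE_\tau$ denoting the mean over $\tau$, we have the exact relation
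\begin{equation}\label{eq:unbiased}
\hat E-E=e_0+\EE_\tau r .
\end{equation}
By \eqref{eq:rk}, $\varphi'(t)=h\langle g,v\rangle+O(\delta^2S)$ on $[0,1]$, and the same is then true of $\pi$. Also $\frac12|\hat v|^2-\frac12|v|^2=-h\langle g,v\rangle+O(\delta^2S)$. Therefore
\begin{equation}\label{eq:small}
|e_0|+|r|\le C\delta^2S .
\end{equation}

\emph{Third step.} Remove the estimated error, together with a safety margin. Define
\begin{equation}\label{eq:method}
e=e_0+r+\frac{2qr^2}{S},\qquad \vartheta=1-\sqrt{1-\frac{2e}{\hat S}},\qquad
x^+=\hat x-\frac{\vartheta}{L}\nabla f(\hat x),\qquad v^+=(1-\vartheta)\hat v .
\end{equation}
By \eqref{eq:rk} and \eqref{eq:small}, $|e|\le C\delta^2\hat S$. So $\vartheta$ is well defined, $\vartheta=O(\delta^2)$ and $(\vartheta-\vartheta^2/2)\hat S=e$. The first inequality in \eqref{eq:smooth} gives
\[
-e-\vartheta^2\hat S\le E^+-\hat E\le-e .
\]
Together with \eqref{eq:unbiased}, this shows that
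\begin{equation}\label{eq:increment}
E^+-E=(\EE_\tau r-r)-\Lambda,\qquad \frac{qr^2}{E}\le\Lambda\le Cq\delta^4E .
\end{equation}

This completes the description of one step of the method. It uses $p+2$ force evaluations beyond those of the Runge--Kutta step, and no value of $f$.

\begin{theorem}\label{th:random}
There are $c,C>0$ with the following properties. Let $q\delta^2\le c$, let $f$ be $L$-smooth with $\inf f=0$, and let $E_k$ be the energy after $k$ steps from a nonrandom initial state with $E_0>0$.
\begin{enumerate}
\item The sequence $E_k^q$ is a supermartingale, and for every $M>1$
\[
\mathbb P\Big(\sup_{k\ge0}E_k\ge ME_0\Big)\le M^{-q}.
\]
In particular the method is stable on $\F_{m,L}$.
\item For every $k$, $\ \EE\max_{j\le k}|E_j-E_0|\le C\big(\sqrt k\,\delta^2+qk\delta^4\big)E_0$.
\item If $f\in C^\infty$ and $q$ is fixed, the global error on bounded time intervals is $O(h^p)$, uniformly over all values of the random numbers. The constant here depends also on the problem and on $q$.
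\end{enumerate}
\end{theorem}
\begin{proof}
Put $u=qr/E$. By \eqref{eq:small}, $|u|\le1/2$ if $c$ is small, and then $\exp(-u-u^2)\le1-u$. From \eqref{eq:increment},
\[
(E^+/E)^q\le\exp\big(q(E^+-E)/E\big)\le\exp(\EE_\tau u-u-u^2)\le\exp(\EE_\tau u)\,(1-u).
\]
The mean of the last expression is $\exp(\EE_\tau u)(1-\EE_\tau u)\le1$. Thus $E_k^q$ is a nonnegative supermartingale, and the maximal inequality for such sequences gives the first assertion.

Since $q\ge2$, Jensen's inequality yields $\EE E_j\le E_0$ and $\EE E_j^2\le E_0^2$. The terms $\EE_\tau r-r$ in \eqref{eq:increment} are martingale differences bounded by $C\delta^2E_j$. By Doob's $L^2$ inequality, the maximum modulus of their first $k$ partial sums has mean at most $C\sqrt k\,\delta^2E_0$. The sum of the terms $\Lambda$ has mean at most $Cqk\delta^4E_0$. This proves the second assertion.

For the third, we may assume that the exact solution is not an equilibrium. On a bounded time interval it then has a compact neighbourhood where $S$ is bounded away from zero. There $\varphi^{(p+1)}=O(h^{p+1})$, so that $r=O(h^{p+1})$ for every $\tau$. Also $\hat E-E=O(h^{p+1})$, because the exact flow conserves $E$. By \eqref{eq:unbiased}, $e_0$, and hence $e$ and $\vartheta$, are $O(h^{p+1})$. The local error is thus $O(h^{p+1})$ uniformly in $\tau$. Transporting the local errors with the exact flow, which is Lipschitz, gives the global bound.
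\end{proof}

For fixed $q$, the second assertion means that the energy is nearly conserved up to times $kh=o(h^{-3})$, even if the force is merely Lipschitz.

\begin{remark}
The update \eqref{eq:method} is a projection step \cite[Section IV.4]{HLW06} in which the energy error is replaced by an unbiased estimate. Random abscissae have been used before to improve the accuracy of integrators for rough problems \cite{Ste90,KW17}. The use of a quadratic penalty together with the inequality $\exp(-u-u^2)\le1-u$ is borrowed from online prediction \cite{CMS07}.
\end{remark}

\section{Deterministic one-step methods}\label{sec:barrier}
We now show that randomization cannot be dispensed with. We take $d=2$ and identify $\R^2$ with $\C$. For $\lambda\in\C$ let $F_\lambda(y)=-\lambda y$, and let $\Phi^\lambda_h$ be the flow of $\ddot x=F_\lambda(x)$. If $\lambda$ is not real, $F_\lambda$ is not a gradient and there are growing solutions. The idea is that a method which samples $F_\lambda$ at few points cannot tell it from a gradient.

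Fix $\omega>0$ with $m<\omega^2<L$. Let $\Psi_h^F(x,v)$ be the result of one step of a deterministic method for $\ddot x=F(x)$. We assume the following for small $h$ and for $\lambda$ near $\omega^2$.
\begin{itemize}
\item[(H1)] There is a fixed $s$ such that, to each $(h,\lambda,x,v)$, there correspond points $Y_1,\dots,Y_s$ with this property: if $f\in\F_{m,L}$ and $F=-\nabla f$ agrees with $F_\lambda$ at those points, then $\Psi_h^F(x,v)=\Psi_h^{F_\lambda}(x,v)$.
\item[(H2)] Multiplying $(x,v)$ by a complex number $\zeta\ne0$ multiplies the $Y_j$ and $\Psi_h^{F_\lambda}(x,v)$ by $\zeta$.
\item[(H3)] $\Psi_h^{F_\lambda}(1,v)$ is continuous in $(\lambda,v)$. For each $K$, it equals $\Phi_h^\lambda(1,v)+o(h^2)$ uniformly in $|v|\le K$, $|\lambda-\omega^2|\le Kh$.
\end{itemize}
Thus (H1) says that the force is evaluated at most $s$ times, (H2) that the method commutes with rotations and dilations, and (H3) that it is better than first order on the linear test equation. The points $Y_j$ may be chosen adaptively and may be far from $x$. The method may depend on $m$, $L$ and $\omega$.

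\subsection{A discrete isoperimetric inequality}
\begin{lemma}\label{lem:iso}
Let $\sigma>0$ and $s\ge1$, and let $\theta=2\pi/N$, where the integer $N$ is large enough in terms of $\sigma$ and $s$. Put $\zeta=\exp(\ii\theta+\sigma\theta^2)$. For any $Y_1,\dots,Y_s\in\C$, every closed polygon in
\[
\Y=\{0\}\cup\{\zeta^kY_l:\ k\ge0,\ 1\le l\le s\}
\]
satisfies
\[
\Big|\sum_j\Im(\bar y_jy_{j+1})\Big|\le\frac{7s^2}{\theta}\sum_j|y_{j+1}-y_j|^2 .
\]
\end{lemma}
\begin{proof}
By splitting the polygon we may assume that its vertices are distinct. The arguments of the nonzero points of $\Y$ take at most $s$ values modulo $\theta$. We may therefore divide the plane into $N$ sectors of angle $\theta$ whose sides are at angular distance at least $\theta/(2s)$ from all those points. For $y\in\Y\setminus\{0\}$, let $\phi(y)\in(0,\theta)$ be the angle from the initial side of its sector. Put $A(y)=|y|^2\phi(y)$ and $A(0)=0$.

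For an edge $(y,y')$ write $\rho=\max(|y|,|y'|)$, $\ell=|y'-y|$ and
\[
\epsilon=\Im(\bar yy')-A(y')+A(y).
\]
The sum to be estimated is the sum of the $\epsilon$. Note that $|\Im(\bar yy')|\le\rho\ell$.

If the endpoints lie in different sectors, or one of them is $0$, then $\ell\ge\rho\theta/(2s)$. Hence
\[
|\epsilon|\le\rho\ell+\rho^2\theta\le6s^2\ell^2/\theta .
\]
If they lie in the same sector, put $\alpha=\phi(y')-\phi(y)$. Then
\[
\epsilon=|y||y'|(\sin\alpha-\alpha)+(|y|-|y'|)\big(|y'|\phi(y')+|y|\phi(y)\big).
\]
Since $|\sin\alpha-\alpha|\le\theta^2|\sin\alpha|$, this gives $|\epsilon|\le3\theta\rho\ell$.

Call an edge \emph{short} if $\ell<\theta^{3/2}\rho$. For small $\theta$, a short edge lies within one sector and has $|\epsilon|\le3\theta^{5/2}\rho^2$. Every other edge has $|\epsilon|\le6s^2\ell^2/\theta$.

Consider two points $\zeta^kY_l\neq\zeta^{k'}Y_l$ with the same $l$. Either their arguments differ by at least $\theta$, or their moduli differ by a factor of at least $\exp(2\pi\sigma\theta)$. Their distance is therefore at least $\min(\sigma,1/2)\,\theta$ times the larger modulus. On the other hand, along a chain of at most $s$ short edges the moduli vary by a factor of at most $2$, and distances are at most $2s\theta^{3/2}$ times the modulus of any vertex. For small $\theta$, it follows that no chain of $s$ short edges has $s+1$ distinct vertices, because two of them would share the index $l$.

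If all edges are short, the polygon thus has at most $s$ vertices, and
\[
\Big|\sum_j\Im(\bar y_jy_{j+1})\Big|=\Big|\sum_j\Im\big(\overline{(y_j-y_1)}\,(y_{j+1}-y_j)\big)\Big|\le s\sum_j|y_{j+1}-y_j|^2 .
\]
Otherwise, each maximal chain of short edges has at most $s$ edges. It ends at a vertex $y$, where an edge of length $\ell\ge\theta^{3/2}|y|$ begins. The chain contributes at most $3s\theta^{5/2}(2|y|)^2\le12s\theta^{-1/2}\ell^2$, which is at most $s^2\ell^2/\theta$ for small $\theta$. Adding the contributions proves the lemma.
\end{proof}

\subsection{The construction}
Choose $\varepsilon>0$ with $C_0\varepsilon\le\min(\omega^2-m,L-\omega^2)$, where $C_0>1$ is the absolute constant in the third step below. Put $\sigma=\varepsilon/(200s^2\omega^2)$. For small $h$, let $N$ be an integer nearest to $2\pi/(\omega h)$, and set
\[
\theta=2\pi/N=\omega h+O(h^2),\qquad \nu=(\ii\theta+\sigma\theta^2)/h,\qquad \zeta=\exp(h\nu).
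\]

\emph{First step.} We tune the test equation so that the numerical solution is a geometric sequence of ratio $\zeta$. Let $v=\nu+hz_1$ and $\lambda=-\nu^2+hz_2$, with $(z_1,z_2)$ in the unit ball of $\C^2$. Then $\lambda=\omega^2+O(h)$. The exact solution with data $(1,v)$ is $\exp(\nu t)+u(t)$, where
\[
\ddot u=-\lambda u-hz_2\exp(\nu t),\qquad u(0)=0,\qquad\dot u(0)=hz_1 .
\]
So $u(h)=h^2z_1+O(h^3)$ and $\dot u(h)=hz_1-h^2z_2+O(h^3)$. By (H3),
\[
h^{-2}\big(\Psi_h^{F_\lambda}(1,v)-\zeta\,(1,v)\big)=(z_1,\,-z_2-\ii\omega z_1)+o(1).
\]
Lemma~\ref{lem:brouwer} provides a zero with $z_1,z_2=o(1)$. For these values of $v$ and $\lambda$,
\begin{equation}\label{eq:tuned}
\Psi_h^{F_\lambda}(1,v)=\zeta\,(1,v),\qquad \lambda=\omega^2+O(h),\qquad |\Im\lambda|\le3\sigma\omega^2\theta .
\end{equation}
By (H2), $\zeta^k(1,v)$ is a numerical solution for the force $F_\lambda$. All the points that it samples lie in a set $\Y$ of the form considered in Lemma~\ref{lem:iso}.

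\emph{Second step.} We interpolate $F_\lambda$ on $\Y$ by a gradient. Apply Lemma~\ref{lem:interp} with $g_y=\lambda y$, $m'=\omega^2-\varepsilon$ and $L'=\omega^2+\varepsilon$. Here $a_y=(L'-\lambda)y$ and $b_y=\mu a_y$, where $\mu=(\lambda-m')/(L'-\lambda)$. For small $h$, \eqref{eq:tuned} gives
\[
\Re\mu\ge\frac12,\qquad |\Im\mu|=\frac{2\varepsilon|\Im\lambda|}{|L'-\lambda|^2}\le\frac{7\sigma\omega^2\theta}{\varepsilon}\le\frac{\theta}{28s^2}.
\]
The sum in Lemma~\ref{lem:interp}, divided by $|L'-\lambda|^2$, equals
\[
-\frac{\Re\mu}2\sum_j|y_{j+1}-y_j|^2+\Im\mu\sum_j\Im(\bar y_jy_{j+1}).
\]
This is nonpositive by Lemma~\ref{lem:iso}. We obtain a function $\frac12\omega^2|y|^2+\chi(y)$, with $\chi$ $\varepsilon$-smooth, whose gradient is $\lambda y$ on $\Y$.

\emph{Third step.} We make the potential smooth. The set of all nonzero $\zeta^kY_l$, $k\in\mathbb Z$, is discrete in $\C\setminus\{0\}$ and invariant under multiplication by $\zeta$. Since $|\zeta|>1$, distances between distinct points of $\Y$ are therefore bounded below, say by $5\rho_0>0$.

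For $y\in\Y$ let $T_y$ be the first-order Taylor polynomial of $\chi$ at $y$. Let $\xi_y$ be a translate and dilate of a fixed cutoff function, equal to $1$ on the disc of centre $y$ and radius $\rho_0$, and supported in the disc of radius $2\rho_0$. On the latter disc, $\chi-T_y=O(\varepsilon\rho_0^2)$ and its gradient is $O(\varepsilon\rho_0)$. The supports are disjoint, so
\[
\tilde\chi=\chi-\sum_{y\in\Y}\xi_y\,(\chi-T_y)
\]
is $C_0\varepsilon$-smooth for an absolute constant $C_0$. It coincides with $T_y$ within distance $\rho_0$ of $y$. Finally, let $f$ be $\frac12\omega^2|y|^2$ plus the convolution of $\tilde\chi$ with a mollifier of radius $\rho_0/2$. Then $f\in\F_{m,L}\cap C^\infty$, $-\nabla f=F_\lambda$ on $\Y$, and $\nabla^2f=\omega^2I$ near each point of $\Y$.

By (H1), $\zeta^k(1,v)$ is also a numerical solution for the force $-\nabla f$. Since $|\zeta|=\exp(\sigma\theta^2)$, we have proved the following result.

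\begin{theorem}\label{th:barrier}
Suppose that a method satisfies (H1)--(H3). There is $c>0$, depending only on $m$, $L$, $\omega$ and $s$, such that for every sufficiently small $h$ there are $f\in\F_{m,L}\cap C^\infty(\R^2)$ and a numerical solution of \eqref{eq:newton} with
\[
|x_k|\ge\exp(ch^2k),\qquad k=0,1,\dots
\]
Moreover, $\nabla^2f=\omega^2I$ in a neighbourhood of every point that this solution samples.
\end{theorem}

\begin{remark}
The last assertion extends the theorem to methods that also evaluate derivatives of the force at the points $Y_j$. Replace those derivatives by the derivatives of $F_{\omega^2}$. If the resulting method satisfies (H1)--(H3), the solution just constructed is also a solution of the original method. This is the case for Rosenbrock, exponential Rosenbrock and multiderivative Runge--Kutta methods of order at least two. In them the Jacobian of the force first enters at order $h^2$, so that a change of $O(h)$ in it alters the step by $O(h^3)$.
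\end{remark}

\begin{remark}
If $\tau$ is frozen at a fixed value, the method of Section~\ref{sec:random} satisfies (H1)--(H3). Indeed, for the force $F_\lambda$ we have $r=0$. Also $e_0=O(h^3)$, since the work along the chord and the work along the exact arc differ by $O(h^3)$. The method then becomes unstable, so that its stability is due to the randomness of $\tau$.
\end{remark}

\section{General linear methods}\label{sec:glm}
For linear methods it is possible to say exactly how much numerical dissipation stability requires. We consider $s$-stage methods with state $(x,v,w)$, where $w$ is a finite, possibly empty, list of vectors in $\R^d$:
\begin{subequations}\label{eq:glm}
\begin{align}
Y_j&=x+c_jhv+h^2(DG+Uw)_j,\qquad G_j=-\nabla f(Y_j),\\
x^+&=x+hv+h^2\sum_j\bar b_jG_j,\qquad v^+=v+h\sum_jb_jG_j,\qquad w^+=Rw+WG .
\end{align}
\end{subequations}
The coefficients and the matrices $D,U,R,W$ are real and constant. We assume that $\sum_jb_j=1$ and that $1$ is not an eigenvalue of $R$. For $h^2L$ small, the stage equations have a unique solution.

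Runge--Kutta, Runge--Kutta--Nystr\"om and drift--kick splitting methods are of this form with $w$ empty. Multistep methods, including the HHT and generalized-$\alpha$ schemes, take this form with $s=1$ after a partial fraction decomposition of their transfer function. The eigenvalues of $R$ are then the spurious roots.

Put
\[
\eta=\sum_jb_jc_j+\sum_j\bar b_j-1 .
\]
For $f=\frac12\omega^2|x|^2$, the principal characteristic roots satisfy $(\zeta-1)^2=-h^2\omega^2[1+(\eta+1)(\zeta-1)+O(h^2)]$. Hence
\begin{equation}\label{eq:roots}
\zeta=\exp\big(\pm\ii h\omega-\tfrac12\eta h^2\omega^2+O(h^3)\big).
\end{equation}
So $\eta$ measures the numerical dissipation, and it vanishes for methods of order two or more. With $B(t)=t-\lfloor t\rfloor-\frac12$, we define the periodic Peano kernel $Q$, which has mean $\eta$, and the number $\Gamma$ by
\begin{equation}\label{eq:Gamma}
Q(t)=\eta+\sum_jb_jB(t-c_j),\qquad
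\Gamma=\int_0^1(mQ_+-LQ_-)\,dt=\min_{m\le H(t)\le L}\int_0^1QH\,dt .
\end{equation}
Here $Q_\pm=\max(\pm Q,0)$.

\subsection{The construction}
Assume that $\Gamma>0$ and that $R$ has spectral radius less than $1$. Let $f\in\F_{m,L}$ have its minimum at $0$, so that $E$ is comparable to $|x|^2+|v|^2$. Constants now depend only on the method, $m$ and $L$. We write $g=\nabla f(x)$, $Z=E+|w|^2$ and $\varphi(t)=f(x+thv)$. Then
\[
mh^2|v|^2\le\varphi''\le Lh^2|v|^2\quad\text{almost everywhere.}
\]
The stage equations give $|G|^2\le C(E+h^4|w|^2)$ and $Y_j=x+c_jhv+O(h^2\sqrt Z)$. Consequently
\[
x^+=x+hv-h^2g\sum_j\bar b_j+O(h^3\sqrt Z),\qquad v^+=v-h\sum_jb_j\nabla f(x+c_jhv)+O(h^3\sqrt Z).
\]

\emph{First step.} We compute the change in energy. From the last formulas,
\[
E^+-E=\varphi(1)-\varphi(0)-\sum_jb_j\varphi'(c_j)+\Big(\frac12-\sum_j\bar b_j\Big)h^2|g|^2+O(h^3Z).
\]

\emph{Second step.} We move the abscissae into $[0,1)$ and eliminate $|g|^2$. For real $t$, the function $J_t(x,v)=h\langle v,\nabla f(x+thv)\rangle=\varphi'(t)$ is $O(hE)$ and satisfies
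\[
J_t^+-J_t=\varphi'(t+1)-\varphi'(t)-h^2|g|^2+O(h^3Z).
\]
Write $c_j=n_j+t_j$, with $n_j$ an integer and $0\le t_j<1$. Define
\[
\tilde E=E+aJ_0+\sum_jb_j\sum_{l=0}^{n_j-1}J_{t_j+l},\qquad a=\frac12-\sum_j\bar b_j-\sum_jb_jn_j .
\]
For $n<0$, the symbol $\sum_{l=0}^{n-1}$ means $-\sum_{l=n}^{-1}$. The sums telescope and the terms in $|g|^2$ cancel. Up to $O(h^3Z)$, the increment $\tilde E^+-\tilde E$ is therefore
\[
\varphi(1)-\varphi(0)-\sum_jb_j\varphi'(t_j)+a\big(\varphi'(1)-\varphi'(0)\big)
=\int_0^1\Big(1-t+a-\sum_jb_j\mathbf 1_{t<t_j}\Big)\varphi''(t)\,dt .
\]
On $(0,1)$ we have $B(t-c_j)=t-t_j+\mathbf 1_{t<t_j}-\frac12$, so the expression in the large bracket is $-Q(t)$. By \eqref{eq:Gamma},
\[
\tilde E^+-\tilde E\le-\Gamma h^2|v|^2+O(h^3Z).
\]

\emph{Third step.} We transfer part of the dissipation to the other variables. By convexity $\langle x,g\rangle\ge f(x)$, and therefore
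\[
h\langle x^+,v^+\rangle-h\langle x,v\rangle\le h^2\big(|v|^2-f(x)\big)+O(h^3Z).
\]
Let $P$ be the positive definite solution of $P-R^TPR=2I$. For small $h$,
\[
\langle w^+,Pw^+\rangle-\langle w,Pw\rangle\le-\tfrac12|w|^2+CE .
\]
We now set
\begin{equation}\label{eq:V}
V=\tilde E+\tfrac23\Gamma h\langle x,v\rangle+h^{5/2}\langle w,Pw\rangle=(1+O(h))E+h^{5/2}\langle w,Pw\rangle .
\end{equation}
Adding the last three inequalities with these weights gives
\[
V^+-V\le-\big(\tfrac23\Gamma-Ch^{1/2}\big)h^2E-\big(\tfrac12-Ch^{1/2}\big)h^{5/2}|w|^2 .
\]
This establishes the following theorem.

\begin{theorem}\label{th:lyap}
Let $\Gamma>0$, let $R$ have spectral radius less than $1$, and let $0<\mu<2\Gamma/3$. There is $h_0>0$ such that, for $h\le h_0$, every $d$ and every $f\in\F_{m,L}$, the function \eqref{eq:V} satisfies $V\ge E/2$ and $V^+\le(1-\mu h^2)V$. In particular the method is stable on $\F_{m,L}$.
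\end{theorem}

\subsection{Optimality}
The condition on $\Gamma$ is not an artefact of the particular function \eqref{eq:V}.

\begin{theorem}\label{th:spiral}
Let $\Gamma<0$ and $0<\mu<|\Gamma|$. For every sufficiently small $h$ there are $f\in\F_{m,L}\cap C^\infty(\R^2)$ and a solution of \eqref{eq:glm} with $|x_k|^2\ge\exp(\mu h^2k)$ for all $k\ge0$.
\end{theorem}
\begin{proof}
By \eqref{eq:Gamma} and approximation in $L^1$, there is a smooth $1$-periodic $H$, with values in the open interval $(m,L)$, such that $\int_0^1QH<-\mu$. Let $\omega^2=\int_0^1H$, and let $\psi$ be $1$-periodic with $\psi''=H-\omega^2$. An integration by parts gives $\int_0^1B(t-c)\psi''(t)\,dt=\psi'(c)$. Hence
\begin{equation}\label{eq:QH}
\int_0^1QH\,dt=\eta\omega^2+\sum_jb_j\psi'(c_j).
\end{equation}

Take $\theta=2\pi/N=\omega h+O(h^2)$ as in Section~\ref{sec:barrier}. Put $\sigma_0=-\int_0^1QH/(2\omega^2)$. For $(\alpha,\sigma)$ in the unit disc of centre $(0,\sigma_0)$, define
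\[
f(\rho e^{\ii\phi})=\rho^2\Big(\frac{a}{2}+\theta^2\psi(\phi/\theta)\Big),\qquad a=\frac{\theta^2}{h^2}(1+\alpha\theta),\qquad\zeta=\exp(\ii\theta+\sigma\theta^2).
\]
In the polar frame, the Hessian of $f$ is $\operatorname{diag}(\omega^2,H(\phi/\theta))+O(h)$. So $f\in\F_{m,L}$ for small $h$. Furthermore, for $y=\rho e^{\ii\phi}$,
\[
\nabla f(y)=\big(a+2\theta^2\psi(\phi/\theta)+\ii\theta\psi'(\phi/\theta)\big)\,y,\qquad \nabla f(\zeta y)=\zeta\,\nabla f(y).
\]

We seek a solution of the form $\zeta^k(1,v,w)$. The equations for $x^+$ and $w^+$ give $hv=\zeta-1-h^2\bar b^TG$ and $w=(\zeta I-R)^{-1}WG$. The stage equations become
\[
Y=\mathbf 1+(\zeta-1)c+h^2\big(D-c\,\bar b^T+U(\zeta I-R)^{-1}W\big)G,\qquad G_j=-\nabla f(Y_j).
\]
By contraction they have a unique solution, continuous in $(\alpha,\sigma)$, and $Y_j=1+\ii\theta c_j+O(\theta^2)$. It follows that
\[
-h^2G_j=\theta^2+\theta^3\big(\alpha+\ii c_j+\ii\omega^{-2}\psi'(c_j)\big)+O(\theta^4).
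\]
There remains the equation for $v^+$, which reads
\[
(\zeta-1)^2-h^2\big((\zeta-1)\bar b+b\big)^TG=0 .
\]
We use $(\zeta-1)^2=-\theta^2+\ii(2\sigma-1)\theta^3+O(\theta^4)$ and \eqref{eq:QH}, and divide by $\theta^3$. The equation becomes
\[
\alpha+2\ii(\sigma-\sigma_0)+O(\theta)=0 .
\]
By Lemma~\ref{lem:brouwer} it has a solution with $\sigma=\sigma_0+O(\theta)$. Then $\log|\zeta|^2=-h^2\int_0^1QH+O(h^3)\ge\mu h^2$.

Finally, all the stages of this solution have modulus greater than $1/2$. Let $\xi$ be a fixed smooth cutoff with values in $[0,1]$, equal to $0$ near the origin and to $1$ for $|y|\ge1/2$. Replace $f$ by $\xi f+(1-\xi)\frac12\omega^2|y|^2$. This changes neither the solution nor, for small $h$, membership in $\F_{m,L}$, because the new Hessian is $\xi\nabla^2f+(1-\xi)\omega^2I+O(h)$.
\end{proof}

\section{Newmark and other methods}\label{sec:newmark}
Set $\varrho=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. When $s=1$, the kernel $Q$ is a translate of $\eta+B$. Then $\Gamma$ is increasing in $\eta$ and
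\begin{equation}\label{eq:one}
\Gamma=\tfrac12\big[m(\tfrac12+\eta)^2-L(\tfrac12-\eta)^2\big]\qquad\text{for }|\eta|\le\tfrac12 .
\end{equation}
Thus $\Gamma$ has the sign of $\eta-\varrho/2$, whatever the other coefficients are.

Consider Newmark's method with $\beta\ge0$. With $g=\nabla f(y)$ and $g^+=\nabla f(y^+)$, it reads
\[
y^+=y+hu-h^2\big[(\tfrac12-\beta)g+\beta g^+\big],\qquad u^+=u-h\big[(1-\gamma)g+\gamma g^+\big].
\]
For linear problems it is unconditionally stable when $2\beta\ge\gamma\ge1/2$.

\begin{theorem}\label{th:newmark}
All solutions of Newmark's method are bounded, for every $h>0$, every $d$ and every $f\in\F_{m,L}$, if and only if
\[
2\beta\ge\gamma\ge\frac{\sqrt\kappa}{1+\sqrt\kappa}.
\]
\end{theorem}
\begin{proof}
In the variables $x=y+\beta h^2g$, $v=u+\gamma hg$, the method has the form \eqref{eq:glm} with $s=1$, $c_1=0$ and $\bar b_1=\gamma+\frac12$. So $\eta=\gamma-\frac12$. By \eqref{eq:one} and Theorem~\ref{th:spiral}, it is necessary that $\gamma\ge(1+\varrho)/2=\sqrt\kappa/(1+\sqrt\kappa)$.

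For $f=\frac12\omega^2y^2$, the characteristic polynomial has positive leading coefficient and takes the value $4+2h^2\omega^2(2\beta-\gamma)$ at $-1$. If $2\beta<\gamma$ and $h$ is large, it has a root below $-1$.

Conversely, assume the stated inequalities and put $\beta'=\beta-\gamma/2\ge0$. We use the algorithmic energy known from the linear theory \cite{Kre06},
\[
V=\tfrac12|u|^2+f(y)+\tfrac12\beta'h^2|g|^2 .
\]
Let $\varphi(t)=f(y+t(y^+-y))$. From $y^+-y=\frac h2(u+u^+)-\beta'h^2(g^+-g)$ we obtain
\[
V^+-V=\int_0^1(1-\gamma-t)\,\varphi''(t)\,dt-\beta'(\gamma-\tfrac12)h^2|g^+-g|^2 .
\]
The integral is nonpositive if $\gamma\ge1$. If $\gamma<1$, it is at most $\frac12[L(1-\gamma)^2-m\gamma^2]\,|y^+-y|^2\le0$. Hence $V$ does not increase.
\end{proof}

Additional stages reduce the necessary dissipation only in proportion to their number.

\begin{theorem}
Among the $s$-stage methods \eqref{eq:glm} that are stable on $\F_{m,L}$, the least value of $\eta$ is $\varrho/(2s)$.
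\end{theorem}
\begin{proof}
The abscissae cut $\R/\mathbb Z$ into at most $s$ arcs, of lengths $\ell_j$, and $Q$ has slope $1$ on each. Let $H=L$ on the initial fraction $\vartheta=1/(1+\sqrt\kappa)$ of every arc and $H=m$ on the remainder. The mean of $H$ on each arc is $\sqrt{mL}$, and $(L-m)\vartheta(1-\vartheta)=\varrho\sqrt{mL}$. Therefore
\[
\Gamma\le\int_0^1QH\,dt=\sqrt{mL}\Big(\eta-\frac\varrho2\sum_j\ell_j^2\Big)\le\sqrt{mL}\Big(\eta-\frac{\varrho}{2s}\Big).
\]
By Theorem~\ref{th:spiral}, stability forces $\eta\ge\varrho/(2s)$. Now take $s$ Newmark substeps of length $h/s$ with $2\beta=\gamma=(1+\varrho)/2$. This method is stable by Theorem~\ref{th:newmark}, and has $\eta=\varrho/(2s)$ by \eqref{eq:roots}.
\end{proof}

When $\eta=0$, \eqref{eq:Gamma} reduces to $\Gamma=-\frac12(L-m)\int_0^1|Q|$. Some values are listed below. Damping of high frequencies plays no part in them.
\begin{center}
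\begin{tabular}{l|c}
Method & $-\Gamma/(L-m)$\\\hline
Verlet, trapezoidal, midpoint, BDF2, HHT, generalized-$\alpha$ & $1/8$\\
Two-stage Radau IIA & $25/288$\\
Classical Runge--Kutta; Bathe's method with equal substeps & $5/72$
\end{tabular}
\end{center}

\begin{remark}
We close with the limits of these results. The potentials in Theorems~\ref{th:barrier} and~\ref{th:spiral} depend on $h$. The theorems thus exclude any step-size restriction expressed in terms of $m$ and $L$, and are compatible with backward error analysis for a fixed analytic potential. We have not treated problems with one degree of freedom, nor the borderline case $\Gamma=0$ beyond the Newmark methods of Theorem~\ref{th:newmark}. Theorem~\ref{th:barrier} does not cover nonlinear methods with memory. Some restriction of that kind is unavoidable: a method that remembers the initial state can compute from it a bound for the exact solution and simply enforce that bound.
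\end{remark}

\end{document}
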